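\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quex}[thmx]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\ul}{\underline}

\title{Linearity of graphs of free groups with cyclic edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which fundamental groups of finite graphs of free groups with cyclic edge groups are linear: they are exactly the residually finite ones. The new case is that of groups containing a Baumslag--Solitar group $\BS(1,n)$ with $|n|\geq 2$. These groups are not virtually special, and some of their edge groups are not Zariski closed in any faithful representation. As an application, we classify the linear conjugacy pinched one-relator groups.
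\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Mal'cev~\cite{Malcev}, finitely generated linear groups are residually finite. The converse already fails for groups with very simple splittings. Wehrfritz~\cite{Wehrfritz} and Dru\c{t}u and Sapir~\cite{DS} found non-linear residually finite groups among the cyclic amalgams $\langle a,b,t\mid tat^{-1}=a^k,\ tbt^{-1}=b^l\rangle$, and the latter authors deduced that there are one-relator examples.

For graphs of free groups with cyclic edge groups, the study of linearity goes back to Wehrfritz~\cite{Wehrfritz} and Shalen~\cite{Shalen}, whose results cover amalgams of two free groups along maximal cyclic subgroups. A group in this class is \emph{balanced} if $gh^mg^{-1}=h^n$ with $h\neq 1$ implies $|m|=|n|$. Wise~\cite{WiseSep} proved that the balanced groups are subgroup separable. Hsu and Wise~\cite{HW} cubulated them, which leads to virtual specialness and to linearity over $\Z$ (see also~\cite{SW}). More recently, Shalen's method was developed by Douba and Tsouvalas~\cite{DT}. It has been used to prove the linearity of graph manifold groups~\cite{WiseGM,WY} and of residually finite tubular groups~\cite{WiseTub}.

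\smallskip
There remain the unbalanced groups, many of which are residually finite. To our knowledge, linearity was unknown even for
\begin{equation}\label{example}
\langle a,b,t\mid t[a,b]t^{-1}=[a,b]^2\rangle .
\end{equation}
Both approaches above meet an obstacle here. The group contains $\BS(1,2)$, so it is neither virtually special nor linear over $\Z$. Moreover, in any linear representation the Zariski closure of the edge group $\langle u\rangle$, where $u=[a,b]$, is normalized by $t$, and so contains all the roots $t^{-k}ut^k$. Hence no matrix entry detects the edge group, and these roots cannot be put in general position by a matrix commuting with $u$.

We complete the classification. In the statement, $F_k$ is the free group of rank $k\geq 0$.

\begin{thmx}\label{main}
Let $G$ be the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups. The following are equivalent:
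\begin{enumerate}[\rm (i)]
\item $G$ is linear over some field;
\item $G$ is residually finite;
\item the commensurator in $G$ of every non-trivial edge group is isomorphic to some $\BS(1,n)$, or is virtually $F_k\times\Z$ for some $k$;
\item $G$ is linear over $\Q(\ul t)$ for a finite tuple of variables $\ul t$, and hence over $\R$.
\end{enumerate}
\end{thmx}

The content of the theorem is the implication from (iii) to (iv). Residual finiteness of these groups was studied in~\cite{WiseSep}, and we claim no novelty for the equivalence of (ii) and (iii).

\smallskip
For HNN extensions the criterion is explicit. In particular, the group~\eqref{example} is linear.

\begin{corx}\label{pinched}
Let $u,v$ be non-trivial elements of a finitely generated free group $F$ that are not proper powers, and let $m,n\geq 1$. The one-relator group $\langle F,t\mid tu^mt^{-1}=v^n\rangle$ fails to be linear if and only if $u$ is conjugate to $v^{\pm1}$ and $m,n$ are distinct and greater than one.
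\end{corx}

To deal with the roots, we pass to a finite cover of the rose in which the edge groups are represented by long embedded cycles with short overlaps. We assign a copy of $\Q$ to each edge of this cover, and declare two copies to commute when the edges lie on a common cycle. In the resulting graph product, each cycle is a product of commuting generators, so it has canonical rational powers. The main step is to show that these powers satisfy no unexpected relations.

Graph products of linear groups are linear by a theorem of Berlai and de la Nuez~\cite{BN}. We need a representation of a particular shape, similar to that of Humphries~\cite{Humphries} for right-angled Artin groups. We prove its faithfulness by adapting the argument of~\cite{BN}, which maximizes the degree one vertex at a time. The vertex groups are then assembled by the leading coefficient method of Shalen, in the form used by Wise~\cite{WiseTub}.

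\medskip
The vertex groups are required to be free only in the construction of the cover and of the embedding into a graph product. This suggests the following.

\begin{quex}
Does Theorem~\ref{main} hold when the vertex groups are torsion-free, hyperbolic and virtually special? Is the group~\eqref{example} linear over $\Q$?
\end{quex}

\section{Preliminaries}

In this section we reduce Theorem~\ref{main} to a statement about a single free group, Proposition~\ref{key}. We use Bass--Serre theory as in~\cite{Serre}. Paths in graphs are edge paths, and $|p|$ is the length of $p$. A path is \emph{reduced} if it does not backtrack.

A \emph{generalized Baumslag--Solitar (GBS) group} is the fundamental group of a finite graph of infinite cyclic groups. Its vertex groups and their conjugates are all commensurable with one another. We rely on the following known results.

\begin{fact}[{\cite[Corollary~7.7]{Levitt15}, \cite[Proposition~2.6]{Levitt07}}]\label{levitt}
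A GBS group is residually finite if and only if it is isomorphic to some $\BS(1,n)$ or is virtually $F_k\times\Z$.
\end{fact}

\begin{fact}\label{smallcanc}
Let $\bar F$ be given by a finite presentation satisfying $C'(1/12)$.
\begin{enumerate}[\rm (a)]
\item Every non-empty reduced word that is trivial in $\bar F$ contains more than three quarters of a cyclic permutation of a relator or of its inverse \cite[Theorem~V.4.4]{LS}.
\item The group $\bar F$ is residually finite \cite{WiseSC,Agol}.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Wehrfritz}; see also {\cite[Theorem~1]{BN}}]\label{freeproducts}
A free product of finitely many groups linear over a field $K$ is linear over $K(\ul t)$, for some finite tuple of variables $\ul t$.
\end{fact}

A family $\{C_i\}$ of subgroups of a group is \emph{malnormal} if $gC_ig^{-1}\cap C_j\neq 1$ implies $i=j$ and $g\in C_i$. Pairwise non-conjugate maximal cyclic subgroups of a free group form such a family.

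\begin{lemma}\label{oneblack}
Consider a graph of groups in which every edge joins a white vertex to a black one. Suppose that the edge groups at each white vertex form a malnormal family. Then a non-trivial element of the fundamental group fixes at most one black vertex of the Bass--Serre tree.
\end{lemma}
\begin{proof}
The segment between two distinct black vertices contains two distinct edges meeting at a white vertex, and their stabilizers intersect trivially.
\end{proof}

The next two lemmas provide the finite-index subgroups of the vertex groups that we will use.

\begin{lemma}\label{blackcover}
Let $B$ be a residually finite GBS group with vertex groups $C_1,\dots,C_r$, and let $d_0\geq 1$. There is a normal subgroup $B'\leq B$ of finite index such that:
\begin{enumerate}[\rm (a)]
\item $[C_i:C_i\cap B']\geq d_0$ for all $i$;
\item $B'=D\rtimes\Phi$, where $D$ is isomorphic to a subgroup of $\Q$ and $\Phi$ is free of finite rank;
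\item $gC_ig^{-1}\cap B'\leq D$ for all $i$ and all $g\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first find a subgroup $B_0\leq B$ of finite index and a normal subgroup $D_0$ of $B_0$ with three properties: $D_0$ embeds in $\Q$, the quotient $B_0/D_0$ is free of finite rank, and $D_0\cap C_1\neq1$. We go through the cases of Fact~\ref{levitt}, using that $B$ commensurates $C_1$.

If $B\cong\BS(1,n)=\Z[1/n]\rtimes\Z$ with $|n|\geq2$, take $B_0=B$ and $D_0=\Z[1/n]$. Indeed, if $h\notin D_0$, $g\in D_0$ and $gh^ag^{-1}=h^b$ with $a\neq0$, then $a=b$ and hence $g=1$. So $C_1\leq D_0$.

Otherwise, take $B_0\cong F_k\times\Z$ of finite index. If $k\neq1$, let $D_0$ be the factor $\Z$. It contains $C_1\cap B_0$, since $F_k$ has no infinite cyclic commensurated subgroup. If $k=1$, let $D_0$ be the maximal cyclic subgroup of $B_0\cong\Z^2$ containing $C_1\cap B_0$.

By residual finiteness there is a normal subgroup $B'$ of finite index in $B$ that lies in $B_0$ and satisfies (a). Put $D=B'\cap D_0$. Then $B'/D$ is free of finite rank, which gives (b). Every element of $gC_ig^{-1}\cap B'$ has a positive power in $D$, and $B'/D$ is torsion-free, which gives (c).
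\end{proof}

\begin{definition}\label{sparse}
Given integers $M,R\geq1$, put
\[
\ell=(M+2)R+1,\qquad m=M\ell+1 .
\]
A family $\CC$ of embedded cycles in a connected graph $\Theta$ is \emph{$(M,R)$-sparse} if:
\begin{enumerate}[\rm (S1)]
\item every edge lies on at most $M$ cycles of $\CC$;
\item two distinct cycles of $\CC$ share at most $R$ edges;
\item no non-empty reduced path of length at most $4m$ is closed;
\item a reduced path of length at most $4m$ with both ends on a cycle $c\in\CC$ is contained in $c$.
\end{enumerate}
We call $\CC$ \emph{sparse} if it is $(M,R)$-sparse for some $M$ and $R$.
\end{definition}

Let $F$ be a free group of finite rank, with Cayley tree $T$. Let $\langle u_1\rangle,\dots,\langle u_r\rangle$ be pairwise non-conjugate maximal cyclic subgroups of $F$. By an \emph{axis} we mean the axis in $T$ of a conjugate of some $u_j$.

\begin{lemma}\label{whitecover}
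There is $d_0$ with the following property. For all $d_1,\dots,d_r\geq d_0$ there is a normal subgroup $F'\leq F$ of finite index such that $F'\cap\langle u_j\rangle=\langle u_j^{d_j}\rangle$ for all $j$, and the images of the axes in $\Theta=F'\backslash T$ form a sparse family of embedded cycles.
\end{lemma}
\begin{proof}
We may assume that the $u_j$ are cyclically reduced. Put $M=\sum_j|u_j|$ and $R=2\max_j|u_j|$. Every edge of $T$ lies on at most $M$ axes. If two axes share $R$ edges, then the corresponding elements commute, and the axes coincide. Let $m$ be as in Definition~\ref{sparse}, and put $d_0=12(R+4m)$. For $d_j\geq d_0$ the presentation
\[
\bar F=F/\langle\!\langle u_1^{d_1},\dots,u_r^{d_r}\rangle\!\rangle
\]
satisfies $C'(1/12)$. Let $\bar\Theta$ be its Cayley graph. An axis of a conjugate of $u_j$ projects to a closed path of length $d_j|u_j|$ in $\bar\Theta$, which we call a relator cycle. By Fact~\ref{smallcanc}(a):
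\begin{enumerate}
\item[$(*)$] every non-empty reduced closed path in $\bar\Theta$ has a subpath $\delta$ that runs along a relator cycle $c_\delta$, with $|\delta|>\frac34|c_\delta|\geq9(R+4m)$.
\end{enumerate}
In particular (S3) holds in $\bar\Theta$.

Suppose that a relator cycle $c$ is not embedded. Then it has a closed subpath of length at most $|c|/2$. Apply $(*)$ to this subpath. A lift of $\delta$ to $T$ lies on only one axis, so $c_\delta=c$, contradicting $|\delta|\leq|c|/2$. Thus relator cycles are embedded, (S1) holds, and two relator cycles that share a reduced path of length $R$ coincide.

Suppose that (S4) fails for $c$. Then there is a non-empty reduced path $p$ of length at most $4m$ with both ends on $c$ and no edge in $c$. Close it up by an arc $\alpha$ of $c$ with $|\alpha|\leq|c|/2$, and apply $(*)$ to $p\alpha$. More than $R$ edges of $\delta$ lie in $\alpha$, so $c_\delta=c$. Then $\delta$ is contained in $\alpha$, which is too short.

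For (S2) it suffices to show that the intersection of distinct relator cycles $c,c'$ is connected. If it is not, choose a shortest arc $\alpha$ of $c$ joining two of its components. Then $|\alpha|\leq|c|/2$, and $\alpha$ has no edge in $c'$. Close it up by an arc $\beta$ of $c'$ with $|\beta|\leq|c'|/2$, and apply $(*)$ to $\alpha\beta$. One of the two parts of $\delta$ has more than $R$ edges, so $c_\delta$ is $c$ or $c'$. The other part is then common to $c$ and $c'$. Hence $|\delta|\leq|c_\delta|/2+R$, a contradiction.

Finally, by Fact~\ref{smallcanc}(b) there is a finite quotient of $\bar F$ whose Cayley graph $\Theta$ has the same balls of radius $2\max_jd_j|u_j|$ as $\bar\Theta$. All the properties above can be checked in such balls, so they hold in $\Theta$. Let $F'$ be the kernel of the map from $F$ to this quotient. Since the relator cycles embed in $\Theta$, the image of $u_j$ has order exactly $d_j$.
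\end{proof}

Note that the cycles in Lemma~\ref{whitecover} correspond bijectively to the $F'$-orbits of axes, that is, to the double cosets $F'g\langle u_j\rangle$ for $1\leq j\leq r$.

\begin{definition}\label{rootext}
Let $\CC$ be a non-empty family of embedded cycles in a finite connected graph $\Theta$ with base vertex $o$. For each $c\in\CC$ choose an orientation, a vertex $o_c$ on $c$, and a path $\tau_c$ from $o$ to $o_c$. Put $u_c=\tau_c\,c\,\tau_c^{-1}\in\pi_1(\Theta,o)$. A \emph{root extension} of $(\Theta,\CC)$ is a group $H$ obtained from $\pi_1(\Theta,o)$ by amalgamating, for each $c\in\CC$, an additive group $\Z\leq D_c\leq\Q$, with $1\in D_c$ identified with $u_c$.
\end{definition}

Our main technical result is the following. It is proved in Sections~\ref{secblocks} and~\ref{secchains}.

\begin{proposition}\label{key}
Let $H$ be a root extension of $(\Theta,\CC)$, with $\CC$ sparse. Then $H$ has a faithful finite-dimensional representation $\rho$ over $\Q(\ul s)$, for some finite tuple of variables $\ul s$, such that for every $c\in\CC$
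\[
\rho(q)=I+qN_c\quad\text{for all }q\in D_c,\qquad\text{where }N_c^2=0 .
\]
\end{proposition}

Two further properties can be arranged by adding summands. The device that equalizes the ranks is taken from~\cite{WiseTub}.

\begin{lemma}\label{upgrade}
For every sufficiently large $r$, the representation in Proposition~\ref{key} can be chosen so that every $N_c$ has rank $r$ and $N_c\,\rho(h)\,N_c\neq0$ for all $h\in H\setminus D_c$.
\end{lemma}
\begin{proof}
Let $\rho$ be as in Proposition~\ref{key}, and consider its sum with the dual representation, on which $q\in D_c$ acts as $I-qN_c^{\mathsf T}$. Suppose that the product in the statement vanishes in this sum for some $h\in H$. Then
\[
N_c\,\rho(h)\,N_c=N_c\,\rho(h)^{-1}N_c=0 .
\]
So $N_c$ commutes with $\rho(h)N_c\rho(h)^{-1}$, and by faithfulness $u_c$ commutes with $hu_ch^{-1}$. The subgroups $\langle u_c\rangle$ form a malnormal family in $\pi_1(\Theta,o)$. Therefore Lemma~\ref{oneblack} applies to the splitting that defines $H$, with the $D_c$ as black vertex groups. Let $x$ be the unique black vertex fixed by $u_c$. The element $hu_ch^{-1}$ fixes both $x$ and $hx$. Hence $hx=x$, that is, $h\in D_c$.

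This property survives the addition of further summands, so it remains to adjust the ranks. There is a homomorphism $H\to H_1(\Theta,\Q)$ sending $q\in D_c$ to $q[c]$, and the classes $[c]$ are non-zero and pairwise non-proportional. So for each $c$ there is a homomorphism $\chi_c\colon H\to\Q$ that vanishes on $D_c$ and on no other $D_{c'}$. There is also a homomorphism $\chi\colon H\to\Q$ that vanishes on none of them.

Let $r_c$ be the current rank of $N_c$. For every $c$, add $r_c$ copies of the representation $\bigl(\begin{smallmatrix}1&\chi_c\\0&1\end{smallmatrix}\bigr)$. All the ranks are now equal to $\sum_c r_c$, and each additional copy of $\bigl(\begin{smallmatrix}1&\chi\\0&1\end{smallmatrix}\bigr)$ raises all of them by one.
\end{proof}

The following combination lemma is a variant of the arguments in \cite{Shalen,DT,WiseTub}. For an oriented edge $e$ of a graph of groups we write $\bar e$ for the opposite edge, $D_e=D_{\bar e}$ for the edge group, and $\iota_e$ for its inclusion into the group at the initial vertex of $e$.

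\begin{lemma}\label{combination}
Consider a finite connected graph of groups whose edge groups are subgroups of $\Q$. Let $K$ be a field of characteristic zero, and let $r\geq1$. Suppose that every vertex group $G_v$ has a faithful finite-dimensional representation $\rho_v$ over $K$ such that, for every edge $e$ starting at $v$:
\begin{enumerate}[\rm (a)]
\item $\rho_v(\iota_e(q))=I+qN_e$ for all $q\in D_e$, where $N_e^2=0$ and $N_e$ has rank $r$;
\item $N_e\,\rho_v(g)\,N_e\neq0$ for all $g\in G_v\setminus\iota_e(D_e)$.
\end{enumerate}
Then the fundamental group is linear over $K(\ul t)$, for some finite tuple of variables $\ul t$.
\end{lemma}
\begin{proof}
After adding trivial summands, all the $\rho_v$ act on the same space $K^n$. Add one more trivial summand, with a basis $\{\varepsilon_e\}$ indexed by the oriented edges and dual basis $\{\varepsilon_e^*\}$. Let $x$ and $y$ be a column and a row of $n$ new variables each, and let $z$ be another variable. Over $K'=K(x,y,z)$ define a vector and a linear form by
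\[
w_e=N_ex+\varepsilon_e,\qquad \xi_e=yN_e+z\sum_{f\neq e}\varepsilon_f^* .
\]
If $e$ and $f$ start at $v$ and $g\in G_v$, then $\xi_e\,\rho_v(g)\,w_f=yN_e\rho_v(g)N_fx+z(1-\delta_{e,f})$. By (a) and (b),
\begin{equation}\label{detect}
\xi_e\,\rho_v(g)\,w_f=0\quad\Longleftrightarrow\quad e=f\ \text{ and }\ g\in\iota_e(D_e).
\end{equation}

We claim that the triples $(N_e,w_e,\xi_e)$ are all conjugate. The subspace $U_e=\ker N_e\cap\ker\xi_e$ contains $w_e$ and $\operatorname{im}N_e$, and $w_e\notin\operatorname{im}N_e$. The vector $b_0=z^{-1}\varepsilon_{\bar e}$ lies in $\ker N_e$ and has $\xi_eb_0=1$. Choose a basis $b_1,\dots,b_r$ of a complement of $\ker N_e$. After subtracting multiples of $b_0$, we may assume that these vectors lie in $\ker\xi_e$. Extend $N_eb_1,\dots,N_eb_r,w_e$ to a basis of $U_e$. Together with $b_0,\dots,b_r$, this is a basis of the whole space, in which the coordinates of the triple do not depend on $e$.

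So there are invertible matrices $A_e$ over $K'$ with
\[
A_{\bar e}=A_e^{-1},\qquad A_eN_{\bar e}=N_eA_e,\qquad A_ew_{\bar e}=w_e,\qquad \xi_eA_e=\xi_{\bar e}.
\]
Choose signs $\eta_e=-\eta_{\bar e}\in\{\pm1\}$ and a new variable $t$, and put
\[
X_e=A_e+\eta_e\,t\,w_e\xi_{\bar e}.
\]
Then $X_eX_{\bar e}=I$ and $N_eX_e=X_eN_{\bar e}$. These are the defining relations of the path group of the graph of groups, so the $\rho_v$ and the $X_e$ define a representation $\rho$ of the fundamental group.

Let $g_0e_1g_1\cdots e_kg_k$ be a reduced loop representing a non-trivial element. If $k=0$, its image is non-trivial because the $\rho_v$ are faithful. If $k\geq1$, the coefficient of $t^k$ in its image is
\[
\pm\Bigl(\prod_{i=1}^{k-1}\xi_{\bar e_i}\,\rho(g_i)\,w_{e_{i+1}}\Bigr)\,\rho(g_0)\,w_{e_1}\xi_{\bar e_k}\,\rho(g_k).
\]
This is non-zero by~\eqref{detect}, since the loop is reduced.
\end{proof}

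Assuming Proposition~\ref{key}, we can now prove the results of the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Deleting the edges with trivial group writes $G$ as a free product of a free group and of finitely many groups of the same kind whose edge groups are infinite. The commensurator of a non-trivial edge group lies in the corresponding free factor. By Fact~\ref{freeproducts}, we may therefore assume that all edge groups are infinite, and that there is at least one edge.

We begin by changing the splitting. In each vertex group $F_v$, choose representatives $\langle u_j\rangle$ for the conjugacy classes of maximal cyclic subgroups that contain an incident edge group. After conjugating the edge inclusions, each incident edge group lies in one of them. For each $j$, add a new vertex with group $\langle u_j\rangle$, join it to $v$ by an edge with the same group, and move to it the ends of the old edges whose groups lie in $\langle u_j\rangle$. The new vertices and the old edges form a graph of infinite cyclic groups. Collapse each of its components to a black vertex, and call the old vertices white.

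The result is a splitting of $G$ as in Lemma~\ref{oneblack}. Its black vertex groups are GBS groups, and the edge groups at a black vertex are the vertex groups of that GBS group. By Lemma~\ref{oneblack}, the black vertex groups are precisely the commensurators of the original edge groups, up to conjugacy. Hence (ii) implies (iii), by Fact~\ref{levitt}. Clearly (iv) implies (i), and (i) implies (ii) by Mal'cev's theorem.

Assume (iii), so that the black vertex groups are residually finite. Let $d_0$ be large enough for Lemma~\ref{whitecover} to apply to all white vertex groups. In each black vertex group choose $B'$ as in Lemma~\ref{blackcover}. This prescribes a subgroup $\langle u_j^{d_j}\rangle$ with $d_j\geq d_0$ in every edge group. In each white vertex group choose $F'$ as in Lemma~\ref{whitecover}, for these values of $d_j$.

The chosen normal subgroups agree on the edge groups. So $G$ maps onto the fundamental group of the graph of their finite quotients, which is virtually free. Let $G'$ be the preimage of a free normal subgroup of finite index. Since we can induce representations, it suffices to prove (iv) for $G'$.

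The group $G'$ inherits a finite splitting with white and black vertices. Its white vertex groups have the form $\pi_1(\Theta,o)$, with one incident edge group $\langle u_c\rangle$ for each cycle $c$ of a sparse family $\CC$. Its black vertex groups have the form $D\rtimes\Phi$, with all incident edge groups contained in $D$. We make two changes, neither of which alters the fundamental group. First, we enlarge each edge group $\langle u_c\rangle$ to the group $D$ at its black end, and amalgamate $D$ to the group at its white end along $\langle u_c\rangle$. Second, we replace each black vertex by a rose with one loop for each free generator of $\Phi$, whose vertex and edge groups are all equal to $D$.

Now every edge group is a non-trivial subgroup of $\Q$, and any isomorphism between two such groups is multiplication by a rational number. Every white vertex group is a root extension of a sparse family, with the $D_c$ as incident edge groups. For large $r$, Lemma~\ref{upgrade} gives representations of the white vertex groups as in Lemma~\ref{combination}. For a black vertex group $D$, take $r$ copies of $q\mapsto\bigl(\begin{smallmatrix}1&q\\0&1\end{smallmatrix}\bigr)$. Condition (b) is vacuous there, as all incident edge groups equal $D$. Lemma~\ref{combination} now gives (iv).
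\end{proof}

\begin{proof}[Proof of Corollary~\ref{pinched}]
The splitting constructed above has a single black vertex. If $u$ is not conjugate to $v^{\pm1}$, its group is $\langle x,y\mid x^m=y^n\rangle$, which is virtually $F_k\times\Z$. Otherwise its group is $\BS(m,\pm n)$, which is residually finite exactly when $m=1$, $n=1$ or $m=n$~\cite{Meskin}. The result follows from Theorem~\ref{main} and Fact~\ref{levitt}.
\end{proof}

\section{Cycles and blocks}\label{secblocks}

We now fix an $(M,R)$-sparse family $\CC$ in a finite connected graph $\Theta$, the constants $\ell$ and $m$ of Definition~\ref{sparse}, and a root extension $H$. The goal of this section is to map $H$ to a graph product without losing any element.

Orient the edges of $\Theta$ and call them \emph{letters}. Two distinct letters are \emph{adjacent} if they lie on a common cycle of $\CC$. Let $A$ be the corresponding graph product of copies of $\Q$. It is generated by symbols $a^q$, for $a$ a letter and $q\in\Q$, subject to $a^qa^{q'}=a^{q+q'}$, and to $[a^q,b^{q'}]=1$ whenever $a$ and $b$ are adjacent.

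A \emph{word} is a finite sequence of \emph{syllables} $a^q$ with $q\neq0$. Suppose that two syllables $a^q$ and $a^{q'}$ of a word are separated only by syllables whose letters are adjacent to $a$. To \emph{merge} them is to replace the first by $a^{q+q'}$ and delete the second, or to delete both if $q+q'=0$. This shortens the word without changing the element of $A$ that it represents. A word is \emph{reduced} if it admits no merge.

Let $\HH$ be the groupoid obtained from the fundamental groupoid of $\Theta$, based at all the vertices, by adjoining $D_c$ at $o_c$ for every $c\in\CC$, with $1\in D_c$ identified with the loop $c$. Via the paths $\tau_c$, the group $H$ is the vertex group of $\HH$ at $o$. Define $\varphi\colon\HH\to A$ by
\begin{equation}\label{phi}
\varphi(a)=a^1\ \text{ for every letter }a,\qquad
\varphi(q)=\prod_{a\in c}a^{\pm q}\ \text{ for }q\in D_c,
\end{equation}
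where the sign records the direction in which $c$ crosses $a$. This is well defined, because the letters of $c$ commute with each other.

\begin{proposition}\label{embedding}
For every $h\in H\setminus\{1\}$, the element $\varphi(h)$ is represented by a non-empty reduced word.
\end{proposition}

Fix such an element $h$. A \emph{$c$-segment} is an element of the subgroupoid of $\HH$ generated by $D_c$ and the edges of $c$. Every $c$-segment can be written as $\alpha q\beta$, with $q\in D_c$ and $\alpha,\beta$ paths in $c$. Among all expressions
\begin{equation}\label{expression}
h=p_0\,\sigma_1\,p_1\cdots\sigma_k\,p_k,
\end{equation}
where the $p_i$ are paths in $\Theta$ and each $\sigma_i$ is a $c_i$-segment for some $c_i\in\CC$, choose one that minimizes $k\ell+\sum_i|p_i|$.

\begin{lemma}\label{minimal}
The expression~\eqref{expression} has the following properties.
\begin{enumerate}[\rm (a)]
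\item Each $p_i$ is reduced, and no subpath of $p_i$ of length greater than $\ell$ lies in a cycle of $\CC$.
\item At least $\ell$ letters of $c_i$ have non-zero exponent in $\varphi(\sigma_i)$.
\item None of the last $4m$ edges of $p_{i-1}$, and none of the first $4m$ edges of $p_i$, lies on $c_i$.
\item If $0<i<k$ and $|p_i|<m$, then $c_i\neq c_{i+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A backtrack in $p_i$ could be removed, and a subpath of length greater than $\ell$ in a cycle could be declared a segment. Both operations lower the cost, so (a) holds.

Write $\sigma_i=\alpha q\beta$. If $q\notin\Z$, then every letter of $c_i$ has non-integral exponent in $\varphi(\sigma_i)$. If $q\in\Z$, then $\sigma_i$ is a reduced path in $c_i$. Its length is at least $\ell$, since otherwise treating $p_{i-1}\sigma_ip_i$ as a single path would lower the cost. As $|c_i|>4m\geq\ell$ by (S3), we obtain (b) in both cases.

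The first edge of $p_i$ does not lie on $c_i$, since it could be absorbed into $\sigma_i$. By (S4), an initial subpath of $p_i$ of length at most $4m$ therefore meets $c_i$ only in its first vertex. The same argument applies to the end of $p_{i-1}$. This proves (c), and also (d) when $p_i$ is non-empty. If $p_i$ were empty and $c_i=c_{i+1}$, then $\sigma_i\sigma_{i+1}$ would be a single segment.
\end{proof}

Call $p_i$ a \emph{gap} if $|p_i|<m$. Cut every other $p_i$ into consecutive subpaths of length at least $m$ and less than $2m$, which we call \emph{arcs}. The arcs and the segments $\sigma_i$ are the \emph{blocks} of $h$. They are linearly ordered, and two consecutive blocks are called \emph{neighbours}. Notice that a block bordering a gap is always a segment.

Write $\varphi(h)$ as a word $W$ by following~\eqref{expression}. Each edge of a path $p_i$ contributes one syllable, and each $\sigma_i$ contributes one syllable for every letter with non-zero exponent in $\varphi(\sigma_i)$. No letter occurs twice in the same block; for arcs this follows from (S3).

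We \emph{mark} every syllable of every arc. In a segment $\sigma_i$, we mark a syllable unless its letter lies on the cycle $c_{i\pm1}$ of a neighbouring segment. By (S2) and Lemma~\ref{minimal}(b),(d), each segment has at least $\ell-2R>MR$ marked syllables.

\begin{lemma}\label{barrier}
Let $a$ be the letter of a marked syllable in a block $\beta$. Then $a$ does not occur in a gap bordering $\beta$. If $\beta'$ is a neighbour of $\beta$, then $a$ does not occur in $\beta'$, and $\beta'$ has a marked syllable whose letter is not adjacent to $a$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma~\ref{minimal}(c).

Suppose that $\beta'$ is a $c$-segment. Then $a$ does not lie on $c$. This follows from Lemma~\ref{minimal}(c) if $\beta$ is an arc, and from the definition of the marking if $\beta$ is a segment. By (S1) and (S2), the letter $a$ is adjacent to at most $MR$ letters of $c$, whereas $\beta'$ has more than $MR$ marked syllables.

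Suppose that $\beta'$ is an arc. If $\beta$ is also an arc, then the two form a reduced path of length less than $4m$, and by (S3) they have no common edge. If $\beta$ is a segment, Lemma~\ref{minimal}(c) shows that $a$ does not occur in $\beta'$. By (S4), each cycle of $\CC$ meets $\beta'$ in at most one subpath, which has at most $\ell$ edges by Lemma~\ref{minimal}(a). So by (S1) the letter $a$ is adjacent to at most $M\ell<m$ letters of $\beta'$, whereas $\beta'$ has at least $m$ marked syllables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{embedding}]
If there were no blocks, then $h=p_0$ would be a reduced closed path of length less than $m$, and hence trivial by (S3). So $W$ has a marked syllable. Apply merges to $W$ until it is reduced. At every stage, each syllable occupies the position of a syllable of $W$ with the same letter. It suffices to show that no merge involves a marked syllable.

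Consider the first merge that does. Let $a$ be the letter of this marked syllable, and let $\beta$ be its block. The other syllable of the merge does not lie in $\beta$. By Lemma~\ref{barrier}, it lies neither in a gap bordering $\beta$ nor in a neighbour of $\beta$. Hence an entire neighbour $\beta'$ of $\beta$ lies between the two syllables. All marked syllables of $\beta'$ are still present, and one of them has a letter that is not adjacent to $a$. This contradicts the definition of a merge.
\end{proof}

\section{Chains and degrees}\label{secchains}

It remains to represent $A$ so that reduced words act non-trivially and the cycles act as in Proposition~\ref{key}.

Add an auxiliary letter $*$ that is adjacent to no other letter. Take a variable $s_a$ for every letter $a\neq *$, and let $V$ be the vector space over $\Q(\ul s)$ with a basis $\{e_a\}$ indexed by all the letters, including $*$. Define linear forms $f_a$ on $V$ by
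\[
f_a(e_b)=\begin{cases}0&\text{if $a$ and $b$ are equal or adjacent},\\ 1&\text{otherwise}.\end{cases}
\]
For $a\neq *$, let $E_a$ be the operator $x\mapsto s_af_a(x)e_a$. Then
\begin{equation}\label{products}
E_aE_b=0\quad\text{whenever $a$ and $b$ are equal or adjacent}.
\end{equation}
Therefore $\lambda(a^q)=I+qE_a$ defines a homomorphism $\lambda\colon A\to\GL(V)$.

Fix a reduced word $g=a_1^{q_1}\cdots a_k^{q_k}$ with $k\geq1$, and put $a_0=a_{k+1}=*$. For $0\leq i<j\leq k+1$, a \emph{chain} from $i$ to $j$ is a sequence $i=i_0<i_1<\dots<i_{r+1}=j$, with $r\geq0$, in which consecutive indices carry distinct non-adjacent letters. We write $i\prec j$ if such a chain exists. This relation is transitive. Since the word is reduced, two consecutive occurrences of a letter are separated by a letter that is not adjacent to it. Hence
\begin{equation}\label{sameletter}
i<j\ \text{ and }\ a_i=a_j\quad\Longrightarrow\quad i\prec j .
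\end{equation}
Put $P(i,j)=f_{a_i}\bigl(\lambda(a_{i+1}^{q_{i+1}}\cdots a_{j-1}^{q_{j-1}})\,e_{a_j}\bigr)$. Expanding the product gives
\begin{equation}\label{expansion}
P(i,j)=\sum\ \prod_{n=1}^{r}q_{i_n}s_{a_{i_n}},
\end{equation}
where the sum runs over the chains from $i$ to $j$.

\begin{lemma}\label{nonvanishing}
If $i\prec j$, then $P(i,j)\neq0$.
\end{lemma}
\begin{proof}
We argue by induction on $j-i$. Let $J=\{l: i\prec l\prec j\}$ be the set of interior indices of the chains from $i$ to $j$. If $J$ is empty, then the only chain is $i<j$, and $P(i,j)=1$.

Otherwise, choose a letter $b$ carried by some index in $J$, and let $l_1<\dots<l_d$ be all the indices in $J$ that carry it. By~\eqref{sameletter} we have $i\prec l_1\prec\dots\prec l_d\prec j$. A term of~\eqref{expansion} has degree $d$ in $s_b$ exactly when its chain passes through all of $l_1,\dots,l_d$. So the coefficient of $s_b^d$ in $P(i,j)$ is
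\[
q_{l_1}\cdots q_{l_d}\,P(i,l_1)\,P(l_1,l_2)\cdots P(l_d,j),
\]
which is non-zero by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\rho$ be the restriction of $\lambda\circ\varphi$ to $H$, and let $h\in H\setminus\{1\}$. By Proposition~\ref{embedding}, the element $\varphi(h)$ is represented by a reduced word with $k\geq1$ syllables. For this word $0\prec 1\prec k+1$, so Lemma~\ref{nonvanishing} gives
\[
f_*\bigl(\rho(h)e_*\bigr)=P(0,k+1)\neq0=f_*(e_*).
\]
Thus $\rho$ is faithful.

Finally, let $c\in\CC$ and put $T_c=\lambda(\varphi(\tau_c))$. The letters of $c$ are pairwise adjacent. By~\eqref{phi} and~\eqref{products}, for $q\in D_c\leq H$ we have $\rho(q)=I+qN_c$, where
\[
N_c=T_c\Bigl(\sum_{a\in c}\pm E_a\Bigr)T_c^{-1}
\]
and $N_c^2=0$.
\end{proof}

\end{document}
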